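\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}
\titleformat{\section}{\large\sc}{\thesection.}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\arr}[1]{\mathbf{#1}}

\title{\sc Well-Quasi-Order with Two Constants\\ Implies Labelled Well-Quasi-Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a hereditary class of finite graphs is well-quasi-ordered when two vertices of each member are named as constants, then it is well-quasi-ordered when all vertices are labelled from an arbitrary well-quasi-order. This confirms a conjecture stated by Dumas and Lopez, and strengthens the recent solution of Pouzet's two-label conjecture for graphs. One constant is not enough. The proof works for every finite signature of unary and binary relations, so it also covers digraphs, posets, and permutations.
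\end{abstract}

\section{Introduction}

Paths are well-quasi-ordered as induced subgraphs, but marking their two endpoints turns them into an infinite antichain. A class could conceivably fail to be labelled well-quasi-ordered in a much less economical way, with every antichain requiring labels on an unbounded number of vertices. We show that this does not happen: two marked vertices always expose the failure. We begin with the theorem, and then explain its terms and its background.

\begin{theorem}\label{thm-main}
Let $\C$ be a hereditary class of finite binary structures. If $\C$ is well-quasi-ordered with a marked pair, then $\C$ is labelled well-quasi-ordered.
\end{theorem}

A \emph{binary structure} is a set of \emph{vertices} equipped with unary and binary relations from a fixed finite signature. Graphs, digraphs, and posets are examples, as are permutations, viewed as pairs of linear orders. An \emph{embedding} is an isomorphism onto an induced substructure, and a class is \emph{hereditary} if it contains every structure that embeds in one of its members. An infinite sequence $x_1,x_2,\dots$ in a quasi-order is \emph{bad} if there are no indices $i<j$ with $x_i\le x_j$. A quasi-order without bad sequences is a \emph{well-quasi-order} (\emph{wqo}).

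There are several ways to decorate the members of a class $\C$, and each gives a strengthening of wqo.
\begin{itemize}
\item The class is \emph{wqo with a marked pair} if its members, each with an arbitrary set of two marked vertices, are wqo under embeddings that send marked vertices to marked vertices.
\item It is \emph{wqo with $k$ constants} if its members, each with an arbitrary ordered $k$-tuple of vertices, are wqo under embeddings that send tuple to tuple. A class with this property for every $k$ is called \emph{very wqo}; see Pouzet~\cite{pouzet24}.
\item It is \emph{$2$-wqo} if its members, with their vertices arbitrarily coloured in two colours, are wqo under colour-preserving embeddings.
\item It is \emph{labelled wqo} (\emph{lwqo}) if, for every wqo $Q$, its members, with their vertices arbitrarily labelled from $Q$, are wqo under embeddings that send each vertex to one with an equal or greater label.
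\end{itemize}

Pouzet~\cite{pouzet72} asked in 1972 whether two labels are as strong as any finite number of labels, and he also conjectured that hereditary $2$-wqo classes are lwqo~\cite{pouzet24}. Daligault, Rao, and Thomass\'e~\cite{drt} proposed to approach the case of graphs through clique-width. Although wqo alone does not bound clique-width~\cite{lrz}, their programme was completed in 2026.

\begin{theorem}[Dumas and Lopez~\cite{dl}; Duron, M\"ahlmann, and Toru\'nczyk~\cite{dmt}]\label{thm-known}
Every hereditary $2$-wqo class of graphs has bounded clique-width and is lwqo.
\end{theorem}

The bound on clique-width is proved in~\cite{dmt}, and the passage from there to lwqo in~\cite{dl}. In the concluding section of the latter paper, the hypothesis is weakened further.

\begin{conjecture}[see Dumas and Lopez~\cite{dl}]\label{conj}
Every hereditary class of graphs that is wqo with two constants is $2$-wqo.
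\end{conjecture}

An lwqo class has all of the properties listed above. In the other direction, a class that is $2$-wqo, or wqo with two constants, is wqo with a marked pair. Theorem~\ref{thm-main} therefore settles Conjecture~\ref{conj} in the following stronger form.

\begin{corollary}\label{cor}
For a hereditary class of finite binary structures, the following are equivalent: wqo with a marked pair, wqo with two constants, very wqo, $2$-wqo, and lwqo.
\end{corollary}

The number two cannot be lowered. A disjoint union of paths with one marked vertex is described by the lengths of the two arms at that vertex and the list of lengths of the other components. These objects are wqo by Higman's lemma~\cite{higman}, while paths with both ends marked are not.

The difficulty in Conjecture~\ref{conj} is that two vertices give very little control over an embedding. The labelled antichains in~\cite{dmt} are made from layered graphs introduced by Brignall and Cocks~\cite{bc}, by colouring the entire first and last layers, whose sizes tend to infinity. With only one marked vertex at each end, an embedding might break such a graph into pieces, send them to distant places, and use the uncontrolled edges between distant layers to join them. We must show that this does not occur. There is also a second kind of obstruction to handle, since Brignall~\cite{brignall} has shown that excluding these layered graphs does not imply $2$-wqo.

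Our proof does not use Theorem~\ref{thm-known}, but it does draw on earlier methods. As in~\cite{dmt}, we first exclude layered configurations and then exclude large well-linked sets. The sequences of Section~\ref{sec-threads} are related to Geelen's blocking sequences~\cite{geelen} and to the regular antichains of~\cite{dl}. The final step adapts the use of linked decompositions by Geelen, Gerards, and Whittle~\cite{ggw} and Oum~\cite{oum}.

Section~\ref{sec-matrices} translates the problem into the language of matrices. In Sections~\ref{sec-threads} and~\ref{sec-arrays} we construct three kinds of bad sequence with a marked pair; these are the only direct uses of the hypothesis. Section~\ref{sec-types} derives a counting result, which is used in Section~\ref{sec-width} to bound rank-width. We finish the proof in Section~\ref{sec-lwqo}, and discuss what remains open in Section~\ref{sec-conclusion}.

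\section{Matrices and Cut-Rank}\label{sec-matrices}

It is convenient to encode binary structures as matrices, in the manner of Kant\'e and Rao~\cite{kr}. There are finitely many isomorphism types of ordered pairs of distinct vertices, and reversing a pair is an involution on these types. For a large prime $p$ we can therefore represent the types by distinct elements of $\F=\F_{p^2}$, in such a way that reversal becomes the conjugation $\bar\alpha=\alpha^p$. We represent the types of single vertices by distinct elements of $\F_p$.

A structure with vertex set $V$ is now a matrix with entries $A(x,y)\in\F$ satisfying $A(y,x)=\overline{A(x,y)}$, and an embedding is an injection that preserves entries. We use the letter $A$ for the matrix of whichever structure is under discussion, and write $A[X,Y]$ for the submatrix with rows $X$ and columns $Y$. Note that $A[X,Y]$ and $A[Y,X]$ have the same rank.

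The \emph{cut-rank} of $X\subseteq V$ is
\[
	\rho(X)=\rk A[X,V\setminus X].
\]
This function is symmetric and submodular~\cite{kr}. A \emph{decomposition} of a finite structure is a tree whose leaves are the vertices of the structure and whose other nodes have degree three. Each edge of the tree divides $V$ into two parts, and the \emph{width} of the edge is the cut-rank of either part. The \emph{rank-width} of the structure is the least $k$ for which some decomposition has all widths at most $k$. (Structures with fewer than two vertices have rank-width $0$.)

\emph{From now on, $\C$ is a fixed hereditary class that is wqo with a marked pair.} A \emph{$\C$-structure} is a structure, possibly infinite, all of whose finite substructures lie in $\C$. We take $\N=\{0,1,2,\dots\}$.

\section{Threads}\label{sec-threads}

Our first obstruction is a path seen against an ordered, coloured background. A \emph{$K$-thread} of length $n$ is a sequence $z_1,\dots,z_n$ of distinct vertices for which there are colours $c_1,\dots,c_n\in\{1,\dots,K\}$ and a $K\times K$ matrix $g$ over $\F$ such that, for all $i<j$,
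\[
	A(z_i,z_j)=g(c_i,c_j)\quad\text{if and only if}\quad j\ge i+2.
\]
We call $g$ the \emph{background} of the thread. If a vertex of a thread is deleted, then the matrix between the earlier and the later vertices has rank at most $\rk g$. The next result says that an unbroken thread has no comparable division.

\begin{lemma}\label{lem-rank}
Consider a $K$-thread whose background has rank $r$, and in which any $R$ consecutive vertices use all $K$ colours. Set $B=(K^2(r+1)+1)R$. If the vertices of the thread are partitioned into sets $X$ and $Y$, each of size greater than $B$, then $\rk A[X,Y]>r$.
\end{lemma}

\begin{proof}
Call $i$ a \emph{change} if $z_i\in X$ and $z_{i+1}\in Y$. Suppose first that there are more than $K^2(r+1)$ changes. Then there are changes $i_1<\dots<i_{r+2}$ with the same pair of colours $(c_i,c_{i+1})$. Let $\gamma$ be the value of $g$ on this pair. The matrix with rows $z_{i_s}$ and columns $z_{i_t+1}$ has $\gamma$ everywhere above its diagonal and nowhere on it. Subtracting $\gamma$ from every entry makes it triangular and nonsingular, so its rank is at least $r+1$.

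Otherwise, each of $X$ and $Y$ is a union of at most $K^2(r+1)+1$ intervals of the thread, so each contains an interval of $R+1$ vertices. Exchanging $X$ and $Y$ if necessary, suppose that the interval in $X$ comes first. Let $X_0$ consist of its first $R$ vertices, and let $Y_0$ consist of the last $R$ vertices of the interval in $Y$. There is a change $i$ with $z_i$ after $X_0$ and $z_{i+1}$ before $Y_0$.

The matrix $A[X_0\cup\{z_i\},Y_0\cup\{z_{i+1}\}]$ agrees with the background except at $(z_i,z_{i+1})$. Subtract from row $z_i$ a row of $X_0$ with the same colour. What remains of row $z_i$ is zero on $Y_0$ and nonzero at $z_{i+1}$. As $A[X_0,Y_0]$ has rank $r$, the whole matrix has rank at least $r+1$.
\end{proof}

We apply this lemma twice to the same embedding, once to its domain and once to its image.

\begin{proposition}\label{prop-threads}
For every $K$, the $K$-threads in $\C$-structures have bounded length.
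\end{proposition}

\begin{proof}
Suppose not, and take $K$ minimal. By minimality, there is an $R$ such that any $R$ consecutive vertices of a $K$-thread in a $\C$-structure use all $K$ colours. There are finitely many backgrounds, so we may fix one, of rank $r$ say, and choose for each $n$ a thread $T_n\in\C$ of length $n$ with that background. Let $B$ be as in Lemma~\ref{lem-rank}. Identify the vertices of $T_n$ with $1,\dots,n$, and for $n\ge 6B+4$ mark the vertices $3B+2$ and $n-3B-1$.

Let $\phi$ embed $T_n$ in $T_m$, and list its image as $y_1<\dots<y_n$. If $y_{s+1}>y_s+1$, then the preimages of $\{y_1,\dots,y_s\}$ and $\{y_{s+1},\dots,y_n\}$ partition $T_n$ with rank at most $r$. Lemma~\ref{lem-rank} then gives $s\le B$ or $n-s\le B$. Hence
\[
	J=\{y_{B+1},\dots,y_{n-B}\}
\]
is an interval of $T_m$, and is itself a thread.

Let $v$ be a marked vertex of $T_n$, and suppose that $\phi(v)\notin J$. Partition $J$ into the images of vertices before $v$ and the images of vertices after $v$. This partition has rank at most $r$. Both parts have more than $B$ elements, because $v$ has more than $3B$ vertices on each side and only $2B$ vertices are sent outside $J$. This contradicts Lemma~\ref{lem-rank}.

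Thus both marked vertices are sent into $J$, and their images differ by less than $n$. The marked vertices of $T_m$ differ by $m-6B-3$. A sufficiently sparse subsequence of the marked structures $T_n$ is therefore bad, contrary to our hypothesis on $\C$.
\end{proof}

\section{Ladders and Arrays}\label{sec-arrays}

We next consider configurations whose background need not be described by boundedly many colours. Here we use the marks in two stages: first we place both at one end, and only afterwards one at each end.

A vertex $z$ \emph{splits} a pair $\{u,v\}$ if $z\notin\{u,v\}$ and $A(u,z)\ne A(v,z)$. A \emph{ladder} of length $n$ is a sequence $L_1,\dots,L_n$ of disjoint pairs such that every vertex of $L_{i+1}$ splits $L_i$, and no vertex of $L_j$ splits $L_i$ when $j\ge i+2$. A \emph{fork} of length $n\ge2$ is defined in the same way, except that its last set $L_n$ has three vertices.

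\begin{lemma}\label{lem-forks}
There is an integer $N\ge2$ such that every fork in a $\C$-structure has length less than $N$.
\end{lemma}

\begin{proof}
View a fork as the structure induced on its vertices, with $L_1$ marked. Suppose that a fork $L_1,\dots,L_n$ has a marked embedding into a longer fork $L_1',\dots,L_m'$. If $i<n$ and $L_j$ is sent onto $L_j'$ for every $j\le i$, then the images of the vertices of $L_{i+1}$ lie outside $L_1'\cup\dots\cup L_i'$ and split $L_i'$. They therefore lie in $L'_{i+1}$. By induction, the three vertices of $L_n$ are sent into the pair $L_n'$, which is impossible. Forks of increasing lengths would thus form a bad sequence.
\end{proof}

An \emph{array} is a finite set of sequences $a=(a_n)_{n\in\N}$ of vertices, called \emph{rows}, with the following property. For any rows $a$ and $b$, possibly equal, the entry $A(a_m,b_n)$ and the truth of $a_m=b_n$ depend only on whether $m<n$, $m=n$, or $m>n$. We say that $a_n$ lies in \emph{column} $n$.

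Distinct rows $a$ and $b$ are \emph{coupled} if the three values of $A(a_m,b_n)$ are not all equal. This defines the \emph{coupling graph} of the array, and the array is \emph{connected} if this graph is. Every row is constant or injective. Constant rows are coupled to nothing, and distinct injective rows are disjoint. For graphs, finite pieces of arrays whose coupling graphs are paths are the Brignall--Cocks patterns of~\cite{dmt}.

\begin{proposition}\label{prop-diameter}
There is an integer $D$ such that, for every array in a $\C$-structure, every induced path in the coupling graph has at most $D$ edges.
\end{proposition}

\begin{proof}
Suppose that there are arrays with arbitrarily many rows $a^1,\dots,a^n$ in which precisely the consecutive rows are coupled. Let $\alpha_i$, $\delta_i$, and $\beta_i$ be the values of $A(a^i_s,a^{i+1}_t)$ for $s<t$, $s=t$, and $s>t$, respectively. Call step $i$ a \emph{matching} if $\alpha_i=\beta_i$, in which case $\delta_i\ne\alpha_i$.

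If step $i$ is not a matching, we can construct a fork of length $i+1$ backwards. Choose $q>n$. Let $L_{i+1}$ consist of columns $q,q+1,q+2$ of row $i+1$, and let $L_i$ consist of columns $q-1,q+3$ of row $i$. For $j<i$, if $L_{j+1}$ uses columns $s<t$, take $L_j$ in row $j$, using columns $s,t$ if step $j$ is a matching and columns $s-1,t+1$ otherwise. Every vertex of $L_{j+1}$ splits $L_j$, and no later vertex does, since nonconsecutive rows are not coupled. Lemma~\ref{lem-forks} gives $i+1<N$. After discarding the first $N$ rows, we may therefore assume that every step is a matching.

For each $n>6N$, choose such an array with $n$ rows, and let $G_n\in\C$ be induced on columns $0$, $4$, and $8$. Write $x_i,y_i,z_i$ for its three vertices in row $i$, and mark $x_{3N}$ and $x_{n-3N}$. Call two vertices of $G_n$ \emph{neighbours} if they lie in the same column and in consecutive rows. We first establish the following.
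\begin{quote}
$(*)$ Let $L_1,\dots,L_{3N}$ be a ladder in $G_n$. If a vertex $w$ of $G_n$ outside the ladder splits $L_{3N}$ and no earlier pair, then $w$ has a neighbour in $L_{3N}$.
\end{quote}
Let $w$ lie in column $q$, and let $S$ consist of the vertices in columns $q+1,q+2,q+3$ of the same row of the array. The three vertices of $S$ have identical entries against every vertex of $G_n$. These entries agree with those of $w$, except possibly against $w$ and its at most two neighbours. If $w$ has no neighbour in $L_{3N}$, then the vertices of $S$ split $L_{3N}$ and at most two other pairs of the ladder. There are then $N$ consecutive pairs of which they split only the last. Appending $S$ to these pairs gives a fork of length $N+1$. This contradiction proves $(*)$.

Now let $\phi$ embed $G_n$ in $G_m$, and let $3N\le i<n-3N$. The pairs $\{x_j,y_j\}$ with $i-3N<j\le i$ form a ladder, and $x_{i+1}$ splits only its last pair. Applying $(*)$ in $G_m$, we see that $\phi(x_{i+1})$ is a neighbour of $\phi(x_i)$ or of $\phi(y_i)$. The same holds after any permutation of the letters $x,y,z$. Since every step is a matching, it also holds with $i$ and $i+1$ exchanged, by running the ladder in the other direction.

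Suppose that $\phi(x_i)$ and $\phi(x_{i+1})$ are not neighbours. Then $\phi(x_{i+1})$ is a neighbour of both $\phi(y_i)$ and $\phi(z_i)$, and $\phi(x_i)$ is a neighbour of $\phi(y_{i+1})$. Moreover, $\phi(y_{i+1})$ is a neighbour of $\phi(y_i)$ or of $\phi(z_i)$. In every case, then, $\phi(x_i)$ and $\phi(x_{i+1})$ are at most three rows apart.

It follows that the marked vertices of $G_n$ have images at most $3n$ rows apart, whereas the marked vertices of $G_m$ are $m-6N$ rows apart. A sufficiently sparse subsequence of the $G_n$ is bad, a contradiction.
\end{proof}

\section{Counting Types}\label{sec-types}

A finite set $P$ of vertices is a \emph{set of parameters} for an array if $A(a_n,p)$ is independent of $n$ for every row $a$ and every $p\in P$. The \emph{$P$-type} of a vertex $x$ is the vector $(A(x,p))_{p\in P}$. When $P$ is a set of parameters, all vertices in a row have the same $P$-type, which we call the $P$-type of the row.

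In this section and the next we use compactness to change an index set to
\[
	\Lambda=\Z\times\N,\qquad\text{ordered lexicographically.}
\]
This order consists of consecutive copies of $\N$, each of which can serve as the columns of an array. We extend the term coupling graph to infinite sets of rows whose finite subsets are arrays. By Proposition~\ref{prop-diameter}, every component of such a graph has diameter at most $D$.

\begin{proposition}\label{prop-types}
There is an integer $H$ such that, for every connected array in a $\C$-structure and every set $P$ of parameters for it, the rows have at most $H$ different $P$-types.
\end{proposition}

\begin{proof}
Suppose that there is no such bound. Starting from a large set of rows with distinct types, choose a parameter $p_1$ on which they do not all agree. Keep the rows having the most frequent entry against $p_1$, and let $b^1$ be one of the discarded rows. Repeating this with the rows that were kept, we find arbitrarily long sequences of rows $b^s$ and parameters $p_s$ such that
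\begin{equation}\label{eq-types}
	A(b^s_n,p_s)\ne A(b^{s'}_n,p_s)\qquad\text{whenever $s<s'$.}
\end{equation}
Fix a row $a$ of the array, which is necessarily injective, and join it to each $b^s$ by a path with at most $D$ edges. By the pigeonhole principle, we may assume that these paths always have the same number $d$ of edges. For $0\le j\le d$, let $x^j_{s,n}$ be the vertex in column $n$ of the $j$th row on the path to $b^s$, and set $x^{d+1}_{s,n}=p_s$.

By the finite product Ramsey theorem, we may restrict $s$ and $n$ to arbitrarily large finite sets on which the entries and equalities between $x^j_{s,n}$ and $x^{j'}_{s',n'}$ depend only on $j$, $j'$, and the order types of $(s,s')$ and $(n,n')$. One such rule occurs for arbitrarily large sets. By compactness, some $\C$-structure contains a family obeying this rule with both $s$ and $n$ ranging over $\Lambda$. In this family, $x^0_{s,n}$ is an injective function of $n$ alone, and $x^{d+1}_{s,n}$ is a function of $s$ alone. For $k,l\in\Z$, define the row
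\[
	x^j[k,l]=\big(x^j_{(k,m),(l,m)}\big)_{m\in\N}.
\]
Every finite set of these rows is an array, and $x^j[k,l]$ can be coupled to $x^{j'}[k',l']$ only if $k=k'$ or $l=l'$.

Fix $j\le d$. The entries $A(x^j_{s,n},x^{j+1}_{s',n'})$ form a $3\times3$ table, indexed in each direction by $<$, $=$, and $>$. This table is not constant: for $j<d$ this is because consecutive rows of a path are coupled, and for $j=d$ it follows from~\eqref{eq-types}. If all four sides of the table are constant, then its centre differs from its corners. Thus one of its four sides, or its diagonal, is not constant. These five lines give the entries between $x^j[k,l]$ and the rows
\[
	x^{j+1}[k\pm1,l],\qquad x^{j+1}[k,l\pm1],\qquad x^{j+1}[k,l].
\]
Hence $x^j[k,l]$ is coupled or equal to one of these five rows, with the same choice working for all $k$ and $l$.

Write $u_l=x^0[k,l]$ and $v_k=x^{d+1}[k,l]$, and keep only the rows $x^j[k,l]$ with $|k-l|\le d+2$. Following the $d+1$ steps just found, we obtain an integer $h$ such that $u_l$ is connected to $v_{k+h}$ whenever $|k-l|\le1$. In particular, $u_l$ and $u_{l+1}$ are both connected to $v_{l+1+h}$, so all the $u_l$ lie in one component. But in this strip, the index $l$ changes by at most $2d+4$ along an edge. The distance from $u_0$ to $u_t$ is therefore at least $t/(2d+4)$, contradicting Proposition~\ref{prop-diameter} for large $t$.
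\end{proof}

\section{Bounded Rank-Width}\label{sec-width}

A set $W$ of vertices in a finite structure is \emph{well-linked} if
\[
	\rho(Z)\ge\min\{|W\cap Z|,|W\setminus Z|\}
\]
for every set $Z$ of vertices. The following result holds for all symmetric submodular integer-valued functions that vanish on the empty set and are at most $1$ on singletons. We state it for cut-rank.

\begin{theorem}[Oum and Seymour~{\cite[Theorem 5.2]{os}}]\label{thm-os}
A finite structure of rank-width greater than $k$ has a well-linked set of size $k$.
\end{theorem}

To cut a well-linked set with small rank, we choose an array with as many types as possible, and use one of its columns to predict the entries across the cut. The cut is obtained by repeatedly absorbing the vertices on which a prediction fails.

\begin{proposition}\label{prop-width}
The class $\C$ has bounded rank-width.
\end{proposition}

\begin{proof}
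Suppose not, and choose a sequence of members of $\C$ with well-linked sets of sizes tending to infinity. Name these sets by a unary predicate $W$, and let $T$ consist of the first-order sentences true in all but finitely many of the resulting structures. By compactness, $T$ has a model. Every model of $T$ is a $\C$-structure in which $W$ is infinite, and has the following property, which is first-order for each defining formula and each $t$.
\begin{quote}
$(\dagger)$ If a set $Z$ is definable with parameters, contains $t$ vertices of $W$, and omits $t$ vertices of $W$, then $\rho(Z)\ge t$.
\end{quote}

A \emph{candidate} is a pair $(\arr a,P)$ in some model of $T$, where $\arr a$ is a connected array having an injective row in $W$, and $P$ is a set of parameters for $\arr a$. Ramsey's theorem gives a candidate with one row and no parameters. By Proposition~\ref{prop-types}, we may choose a candidate $(\arr a,P)$ whose rows have the greatest possible number of $P$-types. Let $w$ be an injective row of $\arr a$ in $W$. Restricting to an infinite set of columns does not affect these properties.

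Call a vertex $x$ \emph{typical} if it has the $P$-type of a row of $\arr a$, and in that case select such a row $a^x$, depending only on the type. For each column $s$, define a digraph $\Gamma_s$ on the whole model by
\[
	x\to y\quad\text{if $x$ is typical, $x\ne y$, and } A(x,y)\ne A(a^x_s,y).
\]
Colour each vertex $x$ by its $P$-type together with the vector $(A(a_s,x))_{a\in\arr a}$. The value $A(a^x_s,y)$ depends only on the colours of $x$ and $y$, so every shortest directed path in $\Gamma_s$ is a thread. The number of available colours does not depend on $s$. By Proposition~\ref{prop-threads}, these paths have uniformly bounded length, and in particular reachability in $\Gamma_s$ is definable with parameters.

Say that a triple $s<q<q'$ \emph{escapes} if $\Gamma_s$ has a directed path from $w_q$ either to $w_{q'}$ or to a vertex that is not typical. By Ramsey's theorem, we may assume that no triple escapes or that every triple does.

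Suppose that no triple escapes, and let $Z$ be the set of vertices reachable in $\Gamma_0$ from $\{w_1,\dots,w_{H+1}\}$. This set is definable and omits $w_{q'}$ for all $q'>H+1$. Every $x\in Z$ is typical and satisfies $A(x,y)=A(a^x_0,y)$ for all $y\notin Z$. There are at most $H$ selected rows $a^x$, so $\rho(Z)\le H$, contradicting $(\dagger)$.

Thus every triple escapes. For each triple choose a shortest path that witnesses this, say
\[
	w_q=v_0(s,q,q')\to v_1(s,q,q')\to\dots\to v_d(s,q,q').
\]
By Ramsey's theorem again, we may assume that $d$ is fixed, and that all entries and equalities among the vertices $v_j(s,q,q')$, the vertices $a_n$ of the array, and the vertices of $P$ depend on the column indices only through their order type. By compactness, we may pass to another model of $T$ containing such a family indexed by $\Lambda$, with $w$ still in $W$. For $k\in\Z$, form the rows
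\[
	a[k]=\big(a_{(k,n)}\big)_{n\in\N}\quad(a\in\arr a),\qquad
	v_j[k]=\big(v_j((k,n),(k+1,n),(k+2,n))\big)_{n\in\N}.
\]
Every finite set of these rows is an array with parameters $P$. The rows $a[k]$ form a copy $\arr a[k]$ of $\arr a$. Set
\[
	\arr b[k]=\arr a[k]\cup\arr a[k+1]\cup\arr a[k+2]\cup\{v_0[k],\dots,v_d[k]\},
\]
and let $\arr c_0$ and $\arr c_1$ be the components of $\arr b[0]$ containing $\arr a[0]$ and $\arr a[1]$, respectively.

The row $w[2]$ lies in neither $\arr c_0$ nor $\arr c_1$. Indeed, the arrays $\arr b[k]$ are all copies of $\arr b[0]$, so otherwise $w[k]$ and $w[k+2]$ would be connected in their union for every $k$. But no row of $\arr b[k]$ is coupled to a row of $\arr b[k']$ when $|k-k'|\ge3$. The rows $w[0]$ and $w[2t]$ would then be at a finite distance of at least $t$, contrary to Proposition~\ref{prop-diameter} for large $t$.

For $i\in\{0,1\}$, the pair $(\arr c_i,P)$ is a candidate that has all the types of $(\arr a,P)$. By maximality it has no others, so all of its vertices are typical. As our paths witness escape, it follows that $v_d[0]\notin\arr c_0\cup\arr c_1$. On the other hand, $v_0[0]=w[1]$ lies in $\arr c_1$. We can therefore choose $j$ such that $x=v_j[0]$ lies in $\arr c_i$ for some $i\in\{0,1\}$, while $y=v_{j+1}[0]$ lies in neither component.

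Let $a$ be the row selected for the $P$-type of $x$. The arc from $x_1$ to $y_1$ says that
\begin{equation}\label{eq-arc}
	A(x_1,y_1)\ne A(a_{(0,1)},y_1).
\end{equation}
Since $y$ is coupled to neither $a[0]$ nor $a[1]$, we have
\begin{equation}\label{eq-slide}
	A(a_{(0,1)},y_1)=A(a_{(0,2)},y_1)=A(a_{(1,0)},y_1)=A(a_{(1,1)},y_1).
\end{equation}
Here the middle equality holds because $(0,2)$ and $(1,0)$ both lie strictly between the first two indices of $y_1$. Finally, $y$ is coupled to no row of $\arr c_i$, so $(\arr c_i,P\cup\{y_1\})$ is a candidate. Its rows $x$ and $a[i]$ have the same $P$-type, but \eqref{eq-arc} and~\eqref{eq-slide} show that $y_1$ distinguishes them. This candidate has more types than $(\arr a,P)$, a contradiction.
\end{proof}

\section{Labelled Well-Quasi-Order}\label{sec-lwqo}

It remains to combine the bound on rank-width with the bounds on threads. The role of the latter is to show that, along a chain of cuts with no smaller cut between them, rank can be lost only a bounded number of times.

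\begin{lemma}\label{lem-breaks}
For every $k$ there is a bound on the length of a chain $X_1\subseteq\dots\subseteq X_n$ of vertex sets in a member of $\C$ such that
\begin{enumerate}
\item[(i)] $\rho(Z)\ge k$ whenever $X_1\subseteq Z\subseteq X_n$, and
\item[(ii)] $\rk A[X_i,V\setminus X_{i+1}]<k$ for all $i<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there are arbitrarily long such chains, then by Ramsey's theorem there are arbitrarily long ones in which the matrices $A[X_i,V\setminus X_j]$, for $i<j$, all have the same rank $r<k$. Choose $S\subseteq X_1$ and $U\subseteq V\setminus X_n$, each of size $r$, with $A[S,U]$ invertible. For all vertices $x$ and $y$, set
\[
	g(x,y)=A[x,U]\,A[S,U]^{-1}A[S,y],
\]
interpreted as $0$ if $r=0$. The matrix $g$ has rank at most $r$. If we give $x$ the colour $(A[x,U],A[S,x])$, then $g(x,y)$ depends only on the colours of $x$ and $y$, and there are at most $|\F|^{2k}$ colours.

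Draw an arc $x\to y$ when $x\ne y$ and $A(x,y)\ne g(x,y)$. The matrix $A[X_i,V\setminus X_{i+1}]$ has rank $r$ and contains $A[S,U]$, so it agrees with $g$. Hence every arc that starts in $X_i$ ends in $X_{i+1}$.

Let $Z$ be the set of vertices reachable from $X_1$. Then $A[Z,V\setminus Z]$ agrees with $g$, so $\rho(Z)\le r<k$. By~(i), $Z$ is not contained in $X_n$. A shortest path from $X_1$ to $V\setminus X_n$ has at least $n$ arcs, and is an $|\F|^{2k}$-thread. For large $n$ this contradicts Proposition~\ref{prop-threads}.
\end{proof}

We need two results about decompositions. To state them, root a decomposition by subdividing one edge and attaching a new \emph{root edge} at the new node. For an edge $e$, let $X_e$ be the set of vertices below it, and write $\rho(e)=\rho(X_e)$. The root edge has $X_e=V$ and width $0$. Every edge $e$ that does not end in a leaf has two \emph{children}, which we name $l(e)$ and $r(e)$. The first result holds for all symmetric submodular integer-valued functions.

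\begin{theorem}[Geelen, Gerards, and Whittle~{\cite[Theorem 2.1]{ggw}}]\label{thm-linked}
A finite structure with at least two vertices and rank-width at most $k$ has a decomposition with all widths at most $k$ that is \emph{linked}: whenever $e$ lies below $f$, the least width on the path from $f$ to $e$ equals the least value of $\rho(Z)$ for $X_e\subseteq Z\subseteq X_f$.
\end{theorem}

The second is a form of the lemma on trees of Robertson and Seymour~\cite{rs}. Given an integer labelling $\lambda$ of the edges, say that $f$ is \emph{$\lambda$-linked} to $e$ if $e$ lies below or equals $f$, and $\lambda(h)\ge\lambda(e)=\lambda(f)$ for every edge $h$ on the path from $f$ to $e$.

\begin{lemma}[see~{\cite[Lemma 3.2]{ggw}}]\label{lem-trees}
Take a countable forest of finite rooted binary trees as above, with an edge labelling $\lambda$ by a finite set of nonnegative integers. Let $\preceq$ be a quasi-order on the edges that has no infinite strictly descending sequence, and for which $e\preceq f$ whenever $f$ is $\lambda$-linked to $e$. If the leaf edges are wqo and the root edges are not, then there is an infinite antichain $e_1,e_2,\dots$ of non-leaf edges with $l(e_1)\preceq l(e_2)\preceq\cdots$ and $r(e_1)\preceq r(e_2)\preceq\cdots$.
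\end{lemma}

In applications to minors, $\lambda$ is the width of an edge. For embeddings we refine it by counting losses of rank.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that there is a bad sequence of members of $\C$ labelled from a wqo $Q$. Labelled structures of bounded size are wqo, because finite products of wqos are, so we may assume that every term has at least two vertices. By Proposition~\ref{prop-width} and Theorem~\ref{thm-linked}, the terms have linked decompositions with all widths at most some fixed $k$. We work in the forest of these rooted decompositions.

Given an edge $e$, consider the nearest edge $f$ strictly above it with $\rho(f)\le\rho(e)$. If this edge exists and $\rho(f)=\rho(e)$, call it the \emph{predecessor} of $e$. In that case, say that $e$ is \emph{broken} if
\[
	\rk A[X_e,V\setminus X_f]<\rho(e).
\]
Let $b(e)$ be the number of broken edges among $e$ and its iterated predecessors. The set $X_e$, followed by the sets below the predecessors of these broken edges, forms a chain of length $b(e)+1$. This chain satisfies the conditions of Lemma~\ref{lem-breaks} for the value $\rho(e)$: condition~(i) holds because the decomposition is linked, and each matrix in~(ii) is a submatrix of the one witnessing the corresponding break. Thus there is a constant $\beta$ with $b(e)\le\beta$ for every edge of the forest. Set
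\[
	\lambda(e)=(\beta+1)\rho(e)+b(e).
\]

Working down from the roots, we choose for each edge $e$ an ordered list $B_e$ of $\rho(e)$ vertices outside $X_e$ that indexes a column basis of $A[X_e,V\setminus X_e]$. If $e$ has a predecessor $f$ and is not broken, we take $B_e=B_f$. This is legitimate because the columns of $A[X_e,B_f]$ span those of $A[X_e,V\setminus X_f]$, which has rank $\rho(e)$. In all other cases the choice is arbitrary. For $x\in X_e$ put
\[
	c_e(x)=A[x,B_e]\in\F^{\rho(e)}.
\]
For fixed $e$, this vector determines $A(x,y)$ for every $y\notin X_e$.

Define $e\preceq f$ if $\rho(e)=\rho(f)$ and there is a labelled embedding $\phi$ of $X_e$ into $X_f$ with $c_f(\phi(x))=c_e(x)$ for all $x\in X_e$. The edges with $|X_e|$ below any given bound are wqo. In particular, the leaf edges are wqo and there is no infinite strictly descending sequence. The root edges are not wqo, as they form our bad sequence. If $f$ is $\lambda$-linked to $e$ and $f\ne e$, then $f$ is an iterated predecessor of $e$ and $b(e)=b(f)$. Consequently $B_e=B_f$, and the inclusion of $X_e$ in $X_f$ shows that $e\preceq f$. Lemma~\ref{lem-trees} therefore supplies an antichain $e_1,e_2,\dots$ whose left children increase and whose right children increase.

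Let $e$ have children $l$ and $r$. For $x\in X_l$ and $y\in X_r$, each of the assignments
\[
	c_l(x)\mapsto c_e(x),\qquad c_r(y)\mapsto c_e(y),\qquad (c_l(x),c_r(y))\mapsto A(x,y)
\]
is a well-defined partial function. There are only finitely many possibilities for $\rho(e)$ and these three functions, so some $e_i$ and $e_j$ with $i<j$ share them. The union of the embeddings witnessing $l(e_i)\preceq l(e_j)$ and $r(e_i)\preceq r(e_j)$ then preserves the entries between the two children, and carries $c_{e_i}$ to $c_{e_j}$. Hence $e_i\preceq e_j$, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec-conclusion}

\noindent{\bf Where the marks go.}
The hypothesis on $\C$ was applied to only three families: the threads of Proposition~\ref{prop-threads}, the forks of Lemma~\ref{lem-forks}, and the three-column structures $G_n$ of Proposition~\ref{prop-diameter}. Every hereditary class of binary structures that is not lwqo therefore contains a bad sequence of one of these forms. In the first and third, each mark lies a bounded distance from one end. In the second, the two marks lie at the same end, and the extra vertex of the fork identifies the other end.

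\medskip\noindent{\bf Relations of higher arity.}
Pouzet's questions concern arbitrary relational structures, and our argument does not reach that generality. We use binary relations to describe a failed prediction by a single arc, and we need the submodularity of cut-rank for Theorems~\ref{thm-os} and~\ref{thm-linked}. We do not know whether the number of constants required can grow with the arity.

\medskip\noindent{\bf Question.}
{\it Is every hereditary class of finite structures in a finite relational signature lwqo, provided that it is wqo with two constants?}

\begin{small}
\begin{thebibliography}{99}

\bibitem{brignall}
R.~Brignall. Hereditary pattern-free classes are not always 2-wqo. arXiv:2607.22921, 2026.

\bibitem{bc}
R.~Brignall and D.~Cocks. A framework for minimal hereditary classes of graphs of unbounded clique-width. \emph{SIAM J. Discrete Math.} 37 (2023), 2558--2584.

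\bibitem{drt}
J.~Daligault, M.~Rao, and S.~Thomass\'e. Well-quasi-order of relabel functions. \emph{Order} 27 (2010), 301--315.

\bibitem{dl}
M.~Dumas and A.~Lopez. Well-quasi-ordered classes of bounded clique-width. In \emph{LICS 2026}, LIPIcs 380, 38:1--38:24. arXiv:2601.18571.

\bibitem{dmt}
J.~Duron, N.~M\"ahlmann, and S.~Toru\'nczyk. Hereditary 2-WQO graph classes have bounded clique-width. arXiv:2607.10939, 2026.

\bibitem{geelen}
J.~F. Geelen. \emph{Matchings, Matroids and Unimodular Matrices}. PhD thesis, University of Waterloo, 1995.

\bibitem{ggw}
J.~F. Geelen, A.~M.~H. Gerards, and G.~Whittle. Branch-width and well-quasi-ordering in matroids and graphs. \emph{J. Combin. Theory Ser. B} 84 (2002), 270--290.

\bibitem{higman}
G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc. (3)} 2 (1952), 326--336.

\bibitem{kr}
M.~M. Kant\'e and M.~Rao. The rank-width of edge-coloured graphs. \emph{Theory Comput. Syst.} 52 (2013), 599--644.

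\bibitem{lrz}
V.~Lozin, I.~Razgon, and V.~Zamaraev. Well-quasi-ordering versus clique-width. \emph{J. Combin. Theory Ser. B} 130 (2018), 1--18.

\bibitem{oum}
S.~Oum. Rank-width and well-quasi-ordering. \emph{SIAM J. Discrete Math.} 22 (2008), 666--682.

\bibitem{os}
S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96 (2006), 514--528.

\bibitem{pouzet72}
M.~Pouzet. Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation. \emph{C. R. Acad. Sci. Paris S\'er. A-B} 274 (1972), A1677--A1680.

\bibitem{pouzet24}
M.~Pouzet. Well-quasi-ordering and embeddability of relational structures. \emph{Order} 41 (2024).

\bibitem{rs}
N.~Robertson and P.~D. Seymour. Graph minors. IV. Tree-width and well-quasi-ordering. \emph{J. Combin. Theory Ser. B} 48 (1990), 227--254.

\end{thebibliography}
\end{small}

\end{document}
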